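\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Equilibrium and Correlated Equilibrium in\\ Multiplayer Dynkin Games in Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Dynkin games in continuous time with any number of players and right-continuous payoffs. If an instant can be split into rounds, as proposed by Fudenberg and Tirole, and the filtration carries a Brownian motion, then an $\ep$-equilibrium always exists. Without rounds, we find the weakest condition on the payoffs at the first time of preemption that guarantees a correlated $\ep$-equilibrium. The condition is the feasibility of one of two linear systems, and it holds whenever ties are broken by a fair lottery. In contrast with discrete time, a three-player game may have no correlated $\ep$-equilibrium of any kind.
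\end{abstract}

\section{Introduction}

In a Dynkin game (Dynkin, 1969) each player chooses when to stop, and the payoffs depend on the time of the first stop and on who stops then. Wars of attrition, races to adopt a technology (Fudenberg and Tirole, 1985) and game options (Kifer, 2000) are games of this kind. Many applications are set in continuous time and involve more than two players.

With two players an $\ep$-equilibrium exists, both in discrete time (Shmaya and Solan, 2004) and in continuous time with right-continuous payoffs (Laraki and Solan, 2013). With more players the two models differ. In discrete time a correlated $\ep$-equilibrium always exists (Solan and Vohra, 2001; Heller, 2012), and Simon, Solan and Tomkowicz (2026) obtain an $\ep$-equilibrium when the filtration is conditionally atomless. In continuous time Laraki, Solan and Vieille (2005) found a three-player game with constant payoffs and no $\ep$-equilibrium, and public information does not repair their example. The known positive results concern special classes: symmetric or cumulative deterministic payoffs (Laraki, Solan and Vieille, 2005), order conditions that exclude preemption (Hamad\`ene and Hassani, 2014), and payoffs that are continuous functions of all the stopping times (Zhou, 2015).

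This paper gives an existence theory for any number of players, with no order imposed on the payoffs. It examines the two standard remedies for non-existence, namely splitting an instant into rounds and correlation.
\begin{itemize}
\item \emph{Rounds restore existence.} Fudenberg and Tirole (1985) let the players make repeated attempts to stop within one instant; see also Simon and Stinchcombe (1989) and Riedel and Steg (2017). We prove that with such rounds every game whose filtration carries a Brownian motion has an $\ep$-equilibrium (Theorem \ref{th rounds}).
\item \emph{Correlation does so under an exact condition.} Without rounds, a correlated $\ep$-equilibrium exists if the payoffs at one stopping time satisfy a linear condition, and no weaker condition on these payoffs suffices (Theorem \ref{th criterion}). The condition holds under the usual tie-breaking rules (Theorem \ref{th ties}). It fails in an explicit three-player game, which does not even have a coarse correlated $\ep$-equilibrium (Theorem \ref{th example}).
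\item \emph{Often neither remedy is needed.} If the payoffs are continuous and at most one player wants to preempt at time 0, there is an $\ep$-equilibrium in randomized stopping times (Theorem \ref{th continuous}).
\end{itemize}

All the existence results rest on one reduction: it is enough to solve a game with constant payoffs at the first time at which some player prefers leading to following. The reduction adapts to many players the use of zero-sum games and of masked stopping times in Laraki and Solan (2005, 2013). In Theorem \ref{th rounds} the constant game is solved by the method of Solan and Vohra (2001) and Solan and Solan (2020) for quitting games, and the idea of drawing public lotteries from the filtration is taken from Simon, Solan and Tomkowicz (2026). Theorem \ref{th ties} uses the duality argument of Hart and Schmeidler (1989) and Nau and McCardle (1990). Our equilibria rely on threats, and we make no claim of subgame perfection.

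Section \ref{sec model} contains the model and the results. Section \ref{sec zero} recalls a fact about zero-sum games. The existence results are proved in Section \ref{sec exist}, and the negative results in Section \ref{sec negative}.

\section{Model and Results}
\label{sec model}

Fix a probability space $(\Omega,\F_\infty,\PP)$ and a filtration $\F=(\F_t)_{t\ge0}$ that satisfies the usual conditions and generates $\F_\infty$. The set of players is $I=\{1,\dots,N\}$, with $N\ge2$. A \emph{table} $r$ assigns a vector $r(S)\in\mathbb{R}^N$ to every nonempty set $S\subseteq I$. Tables are compared in the maximum norm.

\begin{definition}
A \emph{Dynkin game} consists of a bounded, adapted, right-continuous process of tables $X(t)=(X_i(t,S))_{i,S}$ and a bounded $\F_\infty$-measurable vector $\xi$. Each player $j$ chooses a stopping time $\lambda_j\in[0,\infty]$. With $T=\min_j\lambda_j$ and $S=\{j:\lambda_j=T\}$, the payoff of player $i$ is
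\[ \gamma_i(\lambda_1,\dots,\lambda_N)=\E\big[X_i(T,S)\one_{\{T<\infty\}}+\xi_i\one_{\{T=\infty\}}\big]. \]
\end{definition}

A \emph{randomized stopping time} is a stopping time that depends measurably on a private uniform random variable. The private variables are independent of each other and of $\F_\infty$. A profile is an \emph{$\ep$-equilibrium} if no player gains more than $\ep$ by a unilateral deviation. By linearity it suffices to check non-randomized deviations.

We consider two extensions of the game.

\begin{definition}
In the game \emph{with rounds}, a pure strategy is a pair $(\lambda,n)$, where $\lambda$ is a stopping time and $n$ is an $\F_\lambda$-measurable positive integer. Pairs are ordered lexicographically. The time $T$ is as before, and $S$ is the set of players whose pair is the smallest. Randomization is private, as above.
\end{definition}

Thus each instant contains rounds $1,2,\dots$, during which payoffs and information do not change. We say that $\F$ \emph{carries a Brownian motion} if there is an adapted Brownian motion whose increments after every time $t$ are independent of $\F_t$.

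\begin{theorem}
\label{th rounds}
If $\F$ carries a Brownian motion, then every Dynkin game with rounds has an $\ep$-equilibrium, for every $\ep>0$.
\end{theorem}

The payoffs may depend on the Brownian motion in any way, or not at all. The theorem therefore applies to every filtration once a public Brownian signal is added. The equilibrium uses rounds at a single stopping time.

The second extension is extensive-form correlation (Forges, 1986; Solan and Vieille, 2002). There are no rounds.

\begin{definition}
A \emph{device} consists of a probability space $(\Omega',\mathcal{A}',\PP')$ and, for each player $i$, a filtration $\G^i$ on $\Omega\times\Omega'$ with $\F_t\subseteq\G^i_t\subseteq\F_t\otimes\mathcal{A}'$. The product space is endowed with $\PP\otimes\PP'$. A \emph{correlated $\ep$-equilibrium} is a device together with an $\ep$-equilibrium of the game in which each player $i$ chooses a $\G^i$-stopping time.
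\end{definition}

A device sends private signals over time. It does not observe the players' actions, and it reveals nothing about the future of $\F$.

For a table $r$ put
\begin{equation}
\label{eq ay}
a_i(r)=r_i(\{i\}),\qquad y_i(r)=\min_{S\neq\emptyset,\ i\notin S}r_i(S),\qquad J(r)=\{i: a_i(r)\ge y_i(r)\}.
\end{equation}
Here $a_i$ is the payoff of player $i$ when he leads, and $y_i$ is his worst payoff when he follows. We omit the argument $r$ when it is clear. The table is \emph{contested} if $J(r)\ne\emptyset$. The \emph{first time of preemption} is
\begin{equation}
\label{eq theta}
\theta=\inf\{t\ge0: a_i(X(t))>y_i(X(t))\text{ for some }i\}.
\end{equation}
By right-continuity, $X(\theta)$ is contested on $\{\theta<\infty\}$.

\begin{definition}
\label{def solvable}
Extend the table $r$ by $r_i(\emptyset)=\max\{a_i,y_i\}$. The table is \emph{solvable} if some probability distribution $p$ on the nonempty subsets of $I$ satisfies
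\begin{equation}
\label{eq leave}
\sum_Sp(S)\big(r_i(S)-r_i(S\setminus\{i\})\big)\ge0\qquad\forall i\in I,
\end{equation}
and at least one of the two systems
\begin{align}
\sum_Sp(S)\big(r_i(S)-r_i(S\cup\{i\})\big)&\ge0\qquad\forall i\in I,\label{eq join}\\
\sum_Sp(S)\big(r_i(S)-a_i\big)&\ge0\qquad\forall i\in I.\label{eq preempt}
\end{align}
\end{definition}

Think of $p$ as the law of the set of players who are told to stop. By (\ref{eq leave}) they obey. If the time of the stop is known, (\ref{eq join}) says that nobody wants to join them. If it is hidden, (\ref{eq preempt}) says that nobody wants to precede them. Solvability is decided by two linear programs.

\begin{theorem}
\label{th criterion}
(a) If $X(\theta)$ is solvable almost surely on $\{\theta<\infty\}$, then the game has a correlated $\ep$-equilibrium for every $\ep>0$.

(b) Let $r$ be a contested table that is not solvable. There is $\xi\in\mathbb{R}^N$ such that the game with $X\equiv r$ has $\theta=0$ and has no correlated $\ep$-equilibrium for all small $\ep>0$.
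\end{theorem}

Thus solvability is the weakest condition on $X(\theta)$ that ensures existence. The next result shows that it holds in the standard models.

\begin{theorem}
\label{th ties}
A contested table $r$ is solvable if $r_i(S\cup\{i\})\le r_i(S)$ for every $i\notin J(r)$ and every nonempty $S\subseteq J(r)$. In particular, a game has a correlated $\ep$-equilibrium for every $\ep>0$ if
\begin{equation}
\label{eq ties}
X_i(t,S\cup\{i\})\le\max\{X_i(t,\{i\}),X_i(t,S)\}\qquad\forall t,\ \forall S\ne\emptyset,\ \forall i\notin S.
\end{equation}
\end{theorem}

Condition (\ref{eq ties}) says that joining is never better than both leading and following. It holds when ties are broken by a fair lottery or by a fixed priority. It is a one-sided, multiplayer version of the hypothesis under which Laraki and Solan (2013) obtain non-randomized $\ep$-equilibria. Existence can fail when a single player violates it.

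\begin{theorem}
\label{th example}
Consider the three-player game with the following constant payoffs.
\[
\begin{array}{l|c|c|c}
 & \text{stops alone} & \text{does not stop} & \text{stops with others}\\ \hline
\text{Players 1 and 2} & 0 & -1 & -2\\
\text{Player 3} & 0 & 1 & 2
\end{array}
\]
The middle column also applies when nobody ever stops. For every $\ep<1/10$ and every joint distribution of the three stopping times, some player gains more than $\ep$ by deviating to a deterministic time in $[0,\infty]$. In particular, the game has no correlated $\ep$-equilibrium.
\end{theorem}

The example is robust: a game whose payoffs are uniformly within $1/40$ of these has no correlated $\ep$-equilibrium for $\ep<1/20$. It also shows that rounds cannot be omitted from Theorem \ref{th rounds}. With rounds it has a $0$-equilibrium, in which every player stops with probability $1-2^{-1/2}$ in each round of time 0.

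Our last result concerns the original game, with neither rounds nor a device.

\begin{theorem}
\label{th continuous}
Suppose that the processes $X(t,\{j\})$, $j\in I$, are continuous, and that almost surely at most one player $i$ satisfies $X_i(0,\{i\})>\min_{j\ne i}X_i(0,\{j\})$. Then the game has an $\ep$-equilibrium in randomized stopping times, for every $\ep>0$.
\end{theorem}

The hypothesis at time 0 holds, for instance, when all payoff processes start from 0. By Theorem \ref{th example}, ``one player'' cannot be replaced by ``two players''.

\section{The Zero-Sum Case}
\label{sec zero}

We need one result on zero-sum games. It describes the value process $V$ of the game in which the maximizer receives $L$ if he stops first, $Y$ if the minimizer stops first, and $\chi$ if nobody stops.

\begin{lemma}[Lepeltier and Maingueneau, 1984]
\label{lemma LM}
Let $L\le Y$ be bounded, adapted, right-continuous real processes, and let $\chi$ be a bounded $\F_\infty$-measurable random variable. There is an adapted right-continuous process $V$ with $L\le V\le Y$ that has the following properties, with the convention $V(\infty)=\chi$. For $\ep>0$ and a stopping time $\tau$, put
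\[ \tau^-=\inf\{t\ge\tau:V(t)\le L(t)+\ep\},\qquad \tau^+=\inf\{t\ge\tau:V(t)\ge Y(t)-\ep\}. \]
Then for all stopping times $\lambda,\lambda'$, finite or not,
\begin{align}
V(\lambda)&\le\E[V(\lambda')\mid\F_\lambda]\qquad\text{if }\tau\le\lambda\le\lambda'\le\tau^-,\label{eq sub}\\
V(\lambda)&\ge\E[V(\lambda')\mid\F_\lambda]\qquad\text{if }\tau\le\lambda\le\lambda'\le\tau^+.\label{eq super}
\end{align}
\end{lemma}

Lepeltier and Maingueneau take $\chi=0$. The general case follows by subtracting the martingale $\E[\chi\mid\F_t]$ from all the processes. See also Laraki and Solan (2013, Section 3).

\section{The Non-Zero-Sum Case}
\label{sec exist}

In this section the payoffs are normalized to lie in $[0,1]$. We treat two settings together.
\begin{itemize}
\item \emph{With a device}, $\calS$ is the family of all nonempty subsets of $I$. In our devices player $j$ learns some uniform variables at time 0, and later receives at most one message, at a random time $m_j\ge\theta$. His filtration is generated by $\F$, by these variables, and by the process $\one_{\{m_j\le t\}}$. A deviation is a stopping time of this filtration.
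\item \emph{Without a device}, $\calS$ is the family of singletons. There may be rounds. A deviation is a pure strategy. When we compare a strategy with a time, we refer to its time component. A stop whose round is not specified is made in round 1.
\end{itemize}
From now on the minimum that defines $y_i$ in (\ref{eq ay}) is taken over $S\in\calS$ only, and $J(r)$, contested tables and $\theta$ are defined accordingly. With a device this changes nothing. We fix a minimizer $S_i(r)$, and we write $L_i(t)=a_i(X(t))$ and $Y_i(t)=y_i(X(t))$. In both settings $L_i\le Y_i$ on $[0,\theta)$, and $X(\theta)$ is contested on $\{\theta<\infty\}$.

\subsection{Reduction to the first time of preemption}

A \emph{local profile} is a profile in which nobody stops before $\theta$ and no information is given by the device before $\theta$. We denote its randomization, which is independent of $\F_\infty$, by $\zeta$. Given $\delta>0$, we define two \emph{frozen payoffs} on $\{\theta<\infty\}$. If the game is stopped by the set $S$ during $[\theta,\theta+\delta)$, then $\underline f_i=\overline f_i=X_i(\theta,S)$. If it is not stopped during this interval, then $\underline f_i=0$ and $\overline f_i=1$.

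\begin{definition}
\label{def settled}
The game \emph{can be settled at $\theta$} if for every $\ep>0$ there is an $\F_\theta$-measurable vector $g\in[0,1]^N$ with the following property. For every $\delta>0$ there is a local profile $\sigma$ such that, on $\{\theta<\infty\}$, for every player $i$ and every deviation $\lambda\ge\theta$,
\begin{equation}
\label{eq settled}
\E[\underline f_i(\sigma)\mid\F_\theta]\ge g_i-\ep,\qquad \E[\overline f_i(\lambda,\sigma_{-i})\mid\F_\theta]\le g_i+\ep.
\end{equation}
\end{definition}

\begin{proposition}
\label{prop reduction}
A game that can be settled at $\theta$ has an $\ep$-equilibrium for every $\ep>0$. In the setting with a device, this is a correlated $\ep$-equilibrium.
\end{proposition}

\begin{proof}
Fix $\ep>0$ and let $g$ be as in Definition \ref{def settled}. We construct a $5\ep$-equilibrium.

\medskip\noindent\textbf{Part 1: The auxiliary zero-sum games.}
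Let $\widetilde L_i$ and $\widetilde Y_i$ be equal to $L_i$ and $Y_i$ before $\theta$, and to $g_i$ from $\theta$ on. Let $\chi_i=\xi_i$ on $\{\theta=\infty\}$ and $\chi_i=g_i$ elsewhere. Lemma \ref{lemma LM} applies to $(\widetilde L_i,\widetilde Y_i,\chi_i)$ and gives a process $V_i$, with $V_i(\theta)=\chi_i$. Put
\[ \mu=\inf\{t\ge0:V_i(t)\le\widetilde L_i(t)+\ep\text{ for some }i\}. \]
Then $\mu\le\theta$. On $\{\mu<\theta\}$, right-continuity gives a player $k$ with $V_k(\mu)\le L_k(\mu)+\ep$. We take the smallest one, and put
\[ \pi=\inf\{t\ge\mu:V_k(t)\ge\widetilde Y_k(t)-\ep\}. \]
On $\{\mu=\theta\}$ put $k=0$ and $\pi=\theta$. Then $\pi$ is a stopping time, $\mu\le\pi\le\theta$, and $Y_k(\pi)\le V_k(\pi)+\ep$ on $\{\pi<\theta\}$.

The target payoff of player $i$ is $H_i=X_i(\mu,\{k\})$ on $\{\mu<\theta\}$, and $H_i=\chi_i$ on $\{\mu=\theta\}$. We have
\begin{equation}
\label{eq target}
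V_i(\mu)\le H_i+\ep .
\end{equation}
Indeed, this is clear if $k\in\{0,i\}$, and otherwise $V_i(\mu)\le Y_i(\mu)\le X_i(\mu,\{k\})$.

\medskip\noindent\textbf{Part 2: The profile.}
For $\delta>0$ define
\[ D=\one_{\{\mu<\theta\le\mu+2\delta\}}+\one_{\{\pi<\theta\le\pi+2\delta\}}+\sum_{\tau\in\{\mu,\pi,\theta\}}\one_{\{\tau<\infty\}}\sup_{0\le s\le2\delta}\|X(\tau+s)-X(\tau)\| . \]
The stopping times $\mu,\pi,\theta$ do not depend on $\delta$. By right-continuity and bounded convergence we can fix $\delta$ with $\E[D]\le\ep$. Let $\sigma$ be the local profile for this $\delta$.

Let $\rho=(\rho_S)_{S\in\calS}$ be independent uniform variables on $(0,1)$, independent of $\F_\infty$ and $\zeta$. The members of $S$, and only they, learn $\rho_S$ at time 0. Without a device, $\rho_{\{j\}}$ is simply part of the private randomization of player $j$. In the profile $\sigma^*$ each player stops at the earliest time assigned to him by the following instructions.
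\begin{itemize}
\item On $\{\mu<\theta\}$, player $k$ stops at $\mu+\delta\rho_{\{k\}}$.
\item On $\{\pi<\theta\}$, the members of $S=S_k(X(\pi))$ stop at $\pi+\delta+\delta\rho_S$.
\item On $\{\theta<\infty\}$, all players follow $\sigma$.
\end{itemize}

On $\{\mu<\theta\}$, player $k$ stops alone before $\mu+\delta$ unless $D\ge1$, so player $i$ receives at least $H_i-D$. On $\{\mu=\theta<\infty\}$ he receives at least $\underline f_i(\sigma)-D$. On $\{\mu=\infty\}$ he receives $H_i$. By (\ref{eq settled}),
\begin{equation}
\label{eq onpath}
\gamma_i(\sigma^*)\ge\E[H_i]-2\ep .
\end{equation}

\noindent\textbf{Part 3: A pathwise bound on deviations.}
Fix a player $i$ and a deviation $\lambda$. Let $\nu=\pi$ on $\{k=i\}$ and $\nu=\mu$ elsewhere. No other player stops before $\nu$. We claim that player $i$ almost surely receives at most $Z+D$, where $Z$ is given in Table 1.
\[
\begin{array}{|c|l|l|}
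\hline
 & \text{Event} & Z\\ \hline\hline
1 & \lambda<\nu & L_i(\lambda)\\
2 & \lambda\ge\nu,\ k\notin\{0,i\} & X_i(\mu,\{k\})\\
3 & \lambda\ge\nu,\ k=i,\ \pi<\theta & Y_i(\pi)\\
4 & \lambda\ge\nu=\theta,\ \theta<\infty & \overline f_i(\lambda,\sigma_{-i})\\
5 & \lambda=\nu=\infty & \xi_i\\ \hline
\end{array}
\]
\centerline{Table 1: An upper bound on the payoff of a deviator.}
\medskip

The five events partition the space, and we may assume that $D<1$. Lines 1 and 5 are immediate. In line 4 the other players follow $\sigma$ only.

In line 2 the first stop by another player is that of player $k$, at $\mu+\delta\rho_{\{k\}}<\theta$. The deviation does not depend on $\rho_{\{k\}}$, so a tie has probability 0. Hence player $i$ receives at most $\max\{L_i(\mu),X_i(\mu,\{k\})\}+D$. Since $\mu<\theta$, we have $L_i(\mu)\le Y_i(\mu)\le X_i(\mu,\{k\})$.

In line 3 the same argument applies to the set $S_i(X(\pi))$, which does not contain $i$. It gives the bound $\max\{L_i(\pi),Y_i(\pi)\}+D=Y_i(\pi)+D$.

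\medskip\noindent\textbf{Part 4: Taking expectations.}
Fix the value of $\rho$. No message is sent before $\theta$, so $\lambda\wedge\theta$ does not depend on $\zeta$ and is an $\F$-stopping time. In particular, the event in line 4 belongs to $\F_\theta$.

Let $Z'=H_i$ in line 2, and $Z'=V_i(\lambda\wedge\nu)$ in the other lines. Then $Z\le Z'$ in lines 1, 2 and 5, and $Z\le Z'+\ep$ in line 3. In line 4 we have $Z'=g_i$, and we apply (\ref{eq settled}) to $\lambda\vee\theta$. Therefore $\E[Z]\le\E[Z']+\ep$.

On $A=\{\lambda<\mu\}$ we have $Z'=V_i(\lambda)$, and (\ref{eq sub}) with $\tau=0$ gives $\E[Z'\one_A]\le\E[V_i(\mu)\one_A]$. On $A'=\{\lambda\ge\mu,\ k=i\}$ we have $Z'=V_i(\lambda\wedge\pi)$, and (\ref{eq super}) with $\tau=\mu$ gives $\E[Z'\one_{A'}]\le\E[V_i(\mu)\one_{A'}]$. Outside $A\cup A'$ we have $Z'=H_i$. By (\ref{eq target}), $\E[Z']\le\E[H_i]+\ep$.

Integrating over $\rho$ and using Part 3, we get $\gamma_i(\lambda,\sigma^*_{-i})\le\E[H_i]+3\ep$. Together with (\ref{eq onpath}), this proves the proposition.
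\end{proof}

To verify Definition \ref{def settled} we may assume that $X(\theta)$ is a fixed table. Indeed, suppose that $X(\theta)$ takes its values in a set $\mathcal{K}$ of tables. Since $\mathcal{K}$ is bounded, there is an $\F_\theta$-measurable table $R$ within $\ep$ of $X(\theta)$ that takes finitely many values, all in $\mathcal{K}$. Replacing $X(\theta)$ by $R$ changes the frozen payoffs by at most $\ep$, and each event $\{R=r\}$ can be treated separately. We use this remark in all the proofs below.

\subsection{Correlated equilibria and continuous payoffs}

\begin{proof}[Proof of Theorem \ref{th criterion}(a)]
We work with a device. Let $X(\theta)=r$ be solvable, let $p$ be as in Definition \ref{def solvable}, and put $g=\sum_Sp(S)r(S)$. The device independently draws a set $S$ with law $p$ and two uniform variables $u,u'$ on $(0,1)$. Put $T=\theta$ if (\ref{eq join}) holds, and $T=\theta+\delta u/2$ otherwise. Put $T'=\theta+\delta(1+u')/2$.

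The members of $S$ receive their message at time $T$. If $S=\{j\}$ is a singleton, the members of $S_j(r)$ receive their message at time $T'$. No other message is sent, and each player stops when he receives his message. The expected frozen payoff is $g$.

Fix a player $i$, a deviation $\lambda\ge\theta$, and $\omega\in\Omega$. Then $\lambda$ is a function of $m_i$. Moreover, there is a number $\lambda^0$, the time at which he stops if he has received no message, with $\lambda\wedge m_i=\lambda^0\wedge m_i$.

Suppose that $\lambda>T$. If $S\ne\{i\}$, he receives $r_i(S\setminus\{i\})$. If $S=\{i\}$, then $\lambda$ is a function of $T$, so $\lambda\ne T'$ almost surely, and he receives $a_i$ or $y_i$. In both cases he receives at most $r_i(S\setminus\{i\})$.

If $T=\theta$, his decision at time $\theta$ depends on $S$ only through the event $\{i\in S\}$. By (\ref{eq leave}) he does not gain by continuing on this event. By (\ref{eq join}) he does not gain by stopping on its complement.

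Otherwise (\ref{eq preempt}) holds, and $\lambda^0\ne T$ almost surely. Condition on $T$, which is independent of $S$. If $\lambda^0<T$, he receives $a_i\le g_i$. If $\lambda^0>T$, he receives $r_i(S)$ on $\{i\notin S\}$. On $\{i\in S\}$ his decision at time $T$ does not depend on $S$, and by (\ref{eq leave}) he does not gain by continuing.

In all cases his expected frozen payoff is at most $g_i$. Thus the game can be settled at $\theta$, and Proposition \ref{prop reduction} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th ties}]
Write $J=J(r)$. We look for a distribution $p$ on the nonempty subsets of $J$ that satisfies (\ref{eq leave}) and (\ref{eq join}). For $i\notin J$ these inequalities hold for every such $p$: the first is trivial, and the second holds by assumption.

Suppose that no $p$ satisfies them for all $i\in J$. By the minimax theorem there are weights $\alpha_i,\beta_i\ge0$ such that
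\[ \Phi(S):=\sum_{i\in S}\alpha_i\big(r_i(S\setminus\{i\})-r_i(S)\big)+\sum_{i\in J\setminus S}\beta_i\big(r_i(S\cup\{i\})-r_i(S)\big)>0 \]
for every nonempty $S\subseteq J$. These are finitely many strict inequalities, so we may take all the weights positive. For $i\in J$ we have $r_i(\emptyset)=a_i=r_i(\{i\})$, and hence $\Phi(\emptyset)=0$.

Let $q$ be the law of a random subset of $J$ that contains each $i$ independently with probability $\beta_i/(\alpha_i+\beta_i)$. Then $\alpha_iq(S\cup\{i\})=\beta_iq(S)$ whenever $i\in J\setminus S$. The terms of $\sum_Sq(S)\Phi(S)$ therefore cancel in pairs, and the sum is 0. But $q$ has full support, so the sum is positive. This contradiction proves that $r$ is solvable.

If (\ref{eq ties}) holds and $i\notin J(X(\theta))$, then $X_i(\theta,\{i\})<X_i(\theta,S)$ for every nonempty $S$ that does not contain $i$. Hence $X_i(\theta,S\cup\{i\})\le X_i(\theta,S)$. So $X(\theta)$ is solvable, and Theorem \ref{th criterion}(a) applies.
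\end{proof}

\begin{proof}[Proof of Theorem \ref{th continuous}]
We work without a device, so $L_i$ and $Y_i$ are continuous. On $\{0<\theta<\infty\}$ continuity gives $L_i(\theta)\le Y_i(\theta)$ for every $i$. On $\{\theta=0\}$ at most one player violates this inequality. Since $r=X(\theta)$ is contested, in both cases there is $k\in J(r)$ such that $a_j\le y_j\le r_j(\{k\})$ for every $j\ne k$.

Let player $k$ stop at a uniform time in $(\theta,\theta+\delta/2)$, and let the single member of $S_k(r)$ stop at a uniform time in $(\theta+\delta/2,\theta+\delta)$. Both use their private randomization. The frozen payoff is $g=r(\{k\})$. A deviator ties with probability 0. If he is player $k$, he receives at most $\max\{a_k,y_k\}=g_k$. If he is $j\neq k$, he receives at most $\max\{a_j,r_j(\{k\})\}=g_j$. Proposition \ref{prop reduction} applies.
\end{proof}

\subsection{Games with rounds}

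We work without a device, so $y_i=\min_{j\ne i}r_i(\{j\})$. Fix a contested table $r$, write $J=J(r)$, and put
\[ Q=\{q\in[0,1]^N:q_i\ge y_i\text{ for all }i\notin J\}. \]
Note that $Q$ is convex and contains $r(\{j\})$ for every $j\in J$. Let $\Gamma(w)$ be the one-shot game in which each player stops or continues. Its payoff is $r(S)$ if the set $S\neq\emptyset$ stops, and $w$ if nobody stops. A mixed profile is a vector $x\in[0,1]^N$ of stopping probabilities.

The next two lemmas are versions of the analysis of quitting games in Solan and Solan (2020). We prove them in the form that we need.

\begin{lemma}
\label{lemma dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(A)] For some $w\in[0,1]^N$ the game $\Gamma(w)$ has an equilibrium $x\ne0$ with payoff $w$. If only one coordinate $x_k$ is positive, then $k\in J$.
\item[(B)] For every $q\in Q$ there is a probability vector $(z_0,(z_j)_{j\in J})$ such that $w=z_0q+\sum_{j\in J}z_jr(\{j\})$ satisfies $w\ge a$, and $w_j=a_j$ whenever $z_j>0$.
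\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q\in Q$ and $\beta\in(0,1)$. Consider the game in discrete time with table $r$ in which, after each stage in which nobody stops, play ends with probability $\beta$ and payoff $q$. It has a stationary equilibrium $x^\beta$ (Fink, 1964), with payoff $w^\beta$. Thus $x^\beta$ is an equilibrium of $\Gamma(\beta q+(1-\beta)w^\beta)$ with payoff $w^\beta$. Let $\beta\to0$ along a sequence such that $x^\beta\to x$, $w^\beta\to w$, and the distribution of the way in which play ends converges.

Suppose that $i\notin J$ and $x_j=0$ for all $j\ne i$. If player $i$ never stops, the probability that play ends by a simultaneous stop tends to 0. So he obtains at least $\min\{y_i,q_i\}-o(1)=y_i-o(1)$. Stopping at once gives $a_i+o(1)$, and $a_i<y_i$. Hence $x_i^\beta=0$ for all small $\beta$.

If $x\ne0$, then $x$ is an equilibrium of $\Gamma(w)$ with payoff $w$, and (A) follows from the previous paragraph.

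If $x=0$, the probability that play ends by a simultaneous stop tends to 0, and the players outside $J$ do not stop. Let $z_j$ be the limit probability that player $j$ stops alone, and $z_0$ the limit probability of the payoff $q$. Then $w=z_0q+\sum_{j\in J}z_jr(\{j\})$. Stopping at once gives player $j$ the payoff $a_j+o(1)$. This is at most $w_j^\beta$, with equality if $x_j^\beta>0$. Hence $w$ is as required in (B). If (A) fails, this case occurs for every $q\in Q$.
\end{proof}

\begin{lemma}
\label{lemma chain}
Suppose that (B) holds, and let $\eta\in(0,1)$ and $m\ge1$. There are a vector $W_0\in[0,1]^N$ and finitely-valued random pairs $(K_s,W_s)\in J\times[0,1]^N$, $s=1,\dots,m$, such that $W_s\ge a$, $W_{s,K_s}=a_{K_s}$, and
\begin{equation}
\label{eq chain}
\E\big[\eta\,r(\{K_s\})+(1-\eta)W_s\ \big|\ (K_l,W_l)_{l<s}\big]=W_{s-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q^*$ be the set of all $w\in Q$ such that $w\ge a$ and $w_k=a_k$ for some $k\in J$. It contains the vector $w^0=(\max\{a_i,y_i\})_{i\in I}$.

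Given $w^n\in Q^*$, choose $k\in J$ with $w^n_k=a_k$, and put $q=\eta\,r(\{k\})+(1-\eta)w^n$. Then $q\in Q$ and $q_k=a_k$. Let $z$ and $w^{n+1}$ be given by (B). We have $w^{n+1}\in Q^*$, because either $z_j>0$ for some $j\in J$, or $w^{n+1}=q$.

Put $C=z_0+\sum_{j\in J}z_j/\eta$. Define a lottery that selects the pair $(k,w^n)$ with probability $z_0/C$, and the pair $(j,w^{n+1})$ with probability $z_j/(\eta C)$. Every pair $(K,W)$ that it selects satisfies $W\ge a$ and $W_K=a_K$. The mean of $\eta\,r(\{K\})+(1-\eta)W$ is
\[ \frac1C\Big(z_0q+\sum_{j\in J}z_jr(\{j\})+\frac{1-\eta}{\eta}\sum_{j\in J}z_j\,w^{n+1}\Big)=\frac1C\Big(1+\frac{1-\eta}{\eta}\sum_{j\in J}z_j\Big)w^{n+1}=w^{n+1}. \]

Start from $W_0=w^m$, and at each step draw from the lottery attached to the current index. A draw lowers the index by at most 1, so $m$ draws can be made.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th rounds}]
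By Proposition \ref{prop reduction} it suffices to settle the game at $\theta$ when $X(\theta)=r$. We use Lemma \ref{lemma dichotomy}.

\medskip\noindent\textbf{Case (A).} Put $g=w$. In each round of the instant $\theta$, each player $j$ stops independently with probability $x_j$. If only one coordinate $x_k$ is positive, then in addition the single member of $S_k(r)$ stops at a uniform time in $(\theta,\theta+\delta)$. The game ends at $\theta$, and the expected frozen payoff is $w$.

Consider a deviation of player $i$. If $x_j>0$ for some $j\ne i$, the game almost surely ends after finitely many rounds of $\theta$. In each round, both actions give player $i$ at most $w_i$ when his continuation payoff is $w_i$. By induction on the number of rounds and passage to the limit, he obtains at most $w_i$. Otherwise $i=k\in J$, and he obtains at most $\max\{a_k,y_k\}=a_k=w_k$.

\medskip\noindent\textbf{Case (B).} Put $\eta=\ep/2$, choose $m$ with $(1-\eta)^{m/N}\le\eta$, and let $g=W_0$ be given by Lemma \ref{lemma chain}. Put $t_s=\theta+s\delta/(m+1)$, and call $[t_{s-1},t_s)$ \emph{slot} $s$.

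For $s\le m$, the increment of the Brownian motion over the first half of slot $s$ is atomless and independent of $\F_{t_{s-1}}$. The players use it to draw $(K_s,W_s)$. Player $K_s$ then privately tosses a coin, and with probability $\eta$ he stops at a uniform time in the second half of the slot. Let $K^*$ be the smallest among the players who appear most often in $K_1,\dots,K_m$. The single member of $S_{K^*}(r)$ stops at a uniform time in slot $m+1$.

The game survives $m$ slots with probability $(1-\eta)^m\le\eta$. By (\ref{eq chain}), the expected frozen payoff of player $i$ is at least $g_i-\eta$.

Fix a player $i$ and a pure deviation $\lambda\ge\theta$. For $s\le m$ define $M_s$ as follows. If a player other than $i$ is due to stop in one of the first $s$ slots, then $M_s=r_i(\{j\})$, where $j$ is the first such player. Otherwise $M_s=W_{s,i}$. When $K_s=i$ we have $r_i(\{K_s\})=a_i=W_{s,i}$. Hence (\ref{eq chain}) shows that $(M_s)$ is a martingale for the filtration generated by $\F_{t_s}$ and the coins of the first $s$ slots.

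Let $\nu$ be the index of the slot that contains $\lambda$ if $\lambda<t_m$, and let $\nu=m$ otherwise. This is a stopping time of the same filtration, so $\E[M_\nu\mid\F_\theta]=g_i$. Consider two events.
\begin{itemize}
\item $E_1$: $\lambda<t_m$, and another player is due to stop in slot $\nu$. The coins are independent of $\F_\infty$, so $\PP(E_1\mid\F_\infty)\le\eta$.
\item $E_2$: $K^*\ne i$, and no other player is due to stop in the first $m$ slots. Player $K^*$ tosses at least $m/N$ coins, so $\PP(E_2\mid\F_\infty)\le\eta$.
\end{itemize}
Outside $E_1\cup E_2$ we have $\overline f_i\le M_\nu$ almost surely. Indeed, there are three possibilities. If another player ends the game in the first $m$ slots, then $\overline f_i=M_\nu$. If player $i$ ends it in these slots, then $\overline f_i=a_i\le W_{\nu,i}=M_\nu$. If the game reaches slot $m+1$, then $i=K^*\in J$, and $\overline f_i\le\max\{a_i,y_i\}=a_i\le M_\nu$.

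Therefore $\E[\overline f_i\mid\F_\theta]\le g_i+2\eta$, and (\ref{eq settled}) holds.
\end{proof}

\section{Games Without Correlated Equilibria}
\label{sec negative}

We return to the definitions of Section \ref{sec model}. The payoffs are constant, and there are no rounds. Given stopping times $T_1,\dots,T_N$, let $T=\min_jT_j$. Let $S$ be the set of players who stop at $T$, with $S=\emptyset$ if $T=\infty$. Let $f_i$ be the realized payoff of player $i$.

\medskip
\begin{proof}[Proof of Theorem \ref{th criterion}(b)]
Write $J=J(r)$ and fix $k\in J$. If $a_i\le y_i$ for all $i$, then the point mass at $\{k\}$ satisfies (\ref{eq leave}) and (\ref{eq preempt}). Since $r$ is not solvable, $a_i>y_i$ for some $i$, and so $\theta=0$.

Put $\xi_i=a_i-1$ for $i\in J$, and $\xi_i=y_i$ for $i\notin J$. Let $(T_1,\dots,T_N)$ be a correlated $\ep$-equilibrium, and put $O=\{T=0\}$ and $\Delta_i=r_i(S)-r_i(S\setminus\{i\})$. We derive five inequalities.

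Say that player $i$ \emph{postpones} if he replaces $T_i$ by $T_i+\delta$ when $i\in J$, and by $\infty$ when $i\notin J$. If $S=\emptyset$, this does not change his payoff. If $S$ contains another player, he receives $r_i(S\setminus\{i\})$. If $S=\{i\}$ and $i\in J$, he receives $a_i=r_i(\emptyset)$ for all small $\delta$. If $S=\{i\}$ and $i\notin J$, he receives at least $y_i=r_i(\emptyset)$. He may postpone always, or only on $\{T_i>0\}$. Letting $\delta\to0$ gives
\begin{equation}
\label{eq n1}
\E[\Delta_i]\ge-\ep,\qquad \E[\Delta_i\one_{O^c}]\ge-\ep .
\end{equation}

He may also stop at time 0. Or he may stop at time 0 on $\{T_i=0\}$ and at time $\delta$ elsewhere; this changes nothing on $O$, and gives $a_i$ on $O^c$ for all small $\delta$. Hence
\begin{equation}
\label{eq n2}
\E\big[(r_i(S)-r_i(S\cup\{i\}))\one_O\big]+\E\big[(f_i-a_i)\one_{O^c}\big]\ge-\ep,\qquad \E\big[(f_i-a_i)\one_{O^c}\big]\ge-\ep .
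\end{equation}

Finally, player $k$ may replace $T_k$ by $T_k\wedge n$. As $n\to\infty$ his gain tends to $\PP(S=\emptyset)$, so
\begin{equation}
\label{eq n3}
\PP(S=\emptyset)\le\ep .
\end{equation}

Suppose that there are correlated $\ep$-equilibria for a sequence $\ep\to0$. Pass to a subsequence along which $\PP(O^c)$ converges. If the limit is 0, let $p$ be a limit point of the laws of $S$. The first inequalities in (\ref{eq n1}) and (\ref{eq n2}) give (\ref{eq leave}) and (\ref{eq join}). If the limit is positive, let $p$ be a limit point of the conditional laws of $S$ given $O^c$. The second inequalities give (\ref{eq leave}) and (\ref{eq preempt}). In both cases $p(\emptyset)=0$, by (\ref{eq n3}). Thus $r$ is solvable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th example}]
Let $S_0=\{j:T_j=0\}$. We use four deviations.
\begin{itemize}
\item Player $i\in\{1,2\}$ stops at time $\delta>0$. As $\delta\to0$, his payoff tends to $-1$ if $S_0$ contains another player, and to 0 otherwise. Let $A_i$ be the limit of his realized gain.
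\item Player 3 stops at time 0. He receives 2 if $S_0$ contains another player, and 0 otherwise. Let $B$ be his realized gain.
\item Player 3 never stops, and receives 1. Let $C$ be his realized gain.
\end{itemize}
Every outcome satisfies $f_1+f_2\le-1$ and $f_3\le2$. This gives the first line of Table 2. In the other lines the game ends at time 0, and the entries are read off the payoffs.
\[
\begin{array}{|l|c|c|c|c|}
\hline
S_0 & A_1+A_2 & B & C & 4A_1+4A_2+B+C\\ \hline\hline
\emptyset & \ge1 & \ge-2 & \ge-1 & \ge1\\
\{1\},\ \{2\} & 0 & 1 & 0 & 1\\
\{3\} & 0 & 0 & 1 & 1\\
\{1,2\} & 2 & 1 & 0 & 9\\
\{1,3\},\ \{2,3\} & 1 & 0 & -1 & 3\\
\{1,2,3\} & 2 & 0 & -1 & 7\\ \hline
\end{array}
\]
\centerline{Table 2: The gains from the four deviations.}
\medskip

Thus $4\E[A_1]+4\E[A_2]+\E[B]+\E[C]\ge1$. The weights sum to 10, so one of the four expectations is at least $1/10$. The corresponding deviation, with $\delta$ small enough, gains more than $\ep$.
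\end{proof}

\end{document}
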